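\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\dbar}{\bar{\partial}}

\begin{document}

\title[Poisson subvarieties of Fano manifolds.]{Singularities of Poisson subvarieties of Fano manifolds and Bondal's conjecture.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bondal's conjecture predicts that the locus where a Poisson structure on a Fano manifold has rank at most $2k$ is of dimension at least $2k+1$. Let $Y$ be an irreducible subvariety which is preserved by the local symmetries of the Poisson structure and on which the generic rank is $2k>0$. It is shown that if the canonical class of $Y$ is pseudoeffective, then $Y$ is singular in dimension at least $2k-1$. This gives Bondal's inequality, for every dimension and every rank, along the strata which are not uniruled, the strata whose class group has rank one and the strata of small codimension in projective space. The conjecture is thereby reduced to a restricted class of uniruled strata. It is not proved in full.
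\end{abstract}

\maketitle

\section{Introduction}

A Poisson Fano manifold is a pair $(X,\sigma)$, where $X$ is a complex projective manifold with $-K_X$ ample and $\sigma\in H^0(X,\wedge^2T_X)$ satisfies $[\sigma,\sigma]=0$. The points where $\sigma$ has rank at most $2k$ form a closed subset $D_{2k}$, the $2k$-th degeneracy locus.

This paper is concerned with the size of these loci. Bondal~\cite{Bo93} conjectured that
\[
\dim D_{2k}\geq 2k+1 \quad \text{whenever } 0\leq 2k<\dim X .
\]
For small $k$ this is far from what a count of conditions suggests, since the expected codimension of $D_{2k}$ is $\binom{\dim X-2k}{2}$.

Polishchuk~\cite{Po97} and Beauville~\cite{Be11} obtained the inequality for the largest proper degeneracy locus. When $\dim X=2n$, Gualtieri and Pym~\cite{GP13} proved it for $D_{2n-4}$. When $\dim X=2n+1$, Druel, Pereira, Pym and Touzet~\cite{DPPT26} proved it for $D_{2n-4}$, which settles the conjecture up to dimension five.

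These proofs descend one step at a time. One takes a subvariety $Y$ of $D_{2k}$ which is \emph{invariant}, that is, preserved by all local Poisson vector fields, and one shows that the set where $Y$ is singular or the rank drops has dimension at least $2k-1$. This step has been carried out when the modular vector field is tangent to the symplectic leaves of $Y$~\cite{GP13}, and when the leaves carry a closed strongly directed positive current~\cite{DPPT26}. In~\cite{DPPT26} such currents are obtained for leaves of codimension zero or one in $Y$. In the lower degeneracy loci no bound for this codimension is available.

The results of this paper put no restriction on the codimension of the leaves or on the modular vector field. The most general statement is Theorem~\ref{sec5-th-1}. Its simplest consequence is the following.

\begin{theorem}\label{th-A}
Let $(X,\sigma)$ be a Poisson Fano manifold and $Y\subset X$ an irreducible invariant subvariety of rank $2k>0$. Suppose that the canonical bundle of $Y_{\reg}$ is pseudoeffective. Then
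\[
\dim \Sing(Y)\geq 2k-1 .
\]
In particular, this holds if $Y$ is not uniruled, or if $Y_{\reg}$ has a nonzero pluricanonical form.
\end{theorem}

The bound is attained by the secant varieties of an elliptic normal curve in $\mathbb{P}^{2n}$, which are the degeneracy loci of a Feigin--Odesskii Poisson structure~\cite{GP13}.

An irreducible invariant subvariety $Y$ of rank $2k$ will be called a \emph{stratum} if $Y^{\circ}=Y\setminus D_{2k-2}$ is smooth. There are strata of every rank that $\sigma$ takes.

\begin{theorem}\label{th-B}
Let $(X,\sigma)$ be a Poisson Fano manifold and $Y$ a stratum of rank $2k>0$. Suppose that one of the following holds.
\begin{enumerate}
\item $K_{Y^{\circ}}$ is pseudoeffective.
\item There is a dominant rational map from $Y$ to a variety which is not uniruled, whose differential at a general point is injective on the tangent space of the symplectic leaf.
\item The classes of $K_{Y^{\circ}}$ and $K_X|_{Y^{\circ}}$ in $H^2(Y^{\circ},\mathbb{Q})$ are linearly dependent. This is the case if $\Pic(Y^{\circ})$ has rank at most one.
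\item There is an embedding $X\subset\mathbb{P}^N$ such that $2\dim Y\geq N+2k+1$.
\item $\dim Y\leq 2k+1$.
\end{enumerate}
Then $\dim (Y\cap D_{2k-2})\geq 2k-1$.
\end{theorem}

Case (5) is essentially contained in~\cite{GP13},~\cite{DPPT26} and is included in order to make the next statement complete.

\begin{corollary}\label{cor-C}
Suppose that Bondal's conjecture fails for $(X,\sigma)$, and let $X\subset \mathbb{P}^N$ be any embedding. Then $\sigma$ takes a rank $2k>0$ such that every stratum $Y$ of rank $2k$ has the following properties.
\begin{enumerate}
\item $Y$ is uniruled and $K_{Y^{\circ}}$ is not pseudoeffective.
\item $K_{Y^{\circ}}$ and $K_X|_{Y^{\circ}}$ are linearly independent in $H^2(Y^{\circ},\mathbb{Q})$.
\item $2k+2\leq \dim Y\leq k+N/2$.
\end{enumerate}
\end{corollary}

We have not been able to exclude this situation. The results therefore fall short of a proof of the conjecture.

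The idea of the proof is as follows. If $\Sing(Y)$ has dimension at most $2k-2$, then $2k-1$ general hyperplanes cut out a projective manifold $V$ in $Y_{\reg}$. The multivector $\sigma^k$ induces on $V$ a nonzero holomorphic form $\eta$ of degree $\dim V-1$ with values in $K_{Y_{\reg}}^{-1}$. The modular vector field shows that the product of $\eta$ with a K\"ahler class vanishes. On the other hand, the hard Lefschetz map is injective on holomorphic forms with values in the dual of a pseudoeffective line bundle. This injectivity comes from the argument of Demailly's integrability theorem~\cite{De02}. The idea of applying that theorem to foliations with trivial canonical class is due to Loray, Pereira and Touzet~\cite{LPT18}, who worked on compact manifolds.

The paper is organized as follows.

Section~\ref{sec-3} collects the facts about the modular vector field, Bott's vanishing theorem and linear sections which are needed later.

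Section~\ref{sec-4} contains the injectivity of the twisted Lefschetz map.

In Section~\ref{sec-5}, Theorem~\ref{sec5-th-1} is proved and the results stated above are deduced from it.

Sections~\ref{sec-6} and~\ref{sec-7} contain the proofs of two auxiliary statements used in Section~\ref{sec-5}.

\section{Notation-Terminology}

All varieties are defined over $\mathbb{C}$. The dimension of a closed set is the largest dimension of its components, and the empty set has dimension $-1$.

Let $\sigma$ be a Poisson structure on a manifold $X$. The map $\sigma^{\sharp}\colon\Omega^1_X\rightarrow T_X$ is defined by $\sigma^{\sharp}(\alpha)=\sigma(\alpha,\cdot)$. A germ of a holomorphic vector field is called Poisson if its flow preserves $\sigma$. The Hamiltonian vector fields $\sigma^{\sharp}(df)$ are Poisson.

A closed subvariety $Y\subset X$ is called invariant if every germ of a Poisson vector field is tangent to it. These are the reduced strong Poisson subschemes of~\cite{GP13}. The loci $D_{2k}$ are invariant. Since local flows are biholomorphic, the irreducible components and the singular locus of an invariant subvariety are invariant.

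Let $Y$ be irreducible and invariant. The Hamiltonian vector fields are tangent to $Y$, and hence $\sigma$ restricts to a bivector on $Y_{\reg}$, which is also denoted by $\sigma$. The rank of $Y$ is the rank of $\sigma$ at a general point of $Y$. It is at most $\dim Y$. Contraction of forms on $Y_{\reg}$ with $\sigma$ is denoted by $\Lambda$, and contraction with a vector field $v$ by $\iota_v$.

Suppose that $D_{2k}\not=D_{2k-2}$. Among the irreducible invariant subvarieties of $D_{2k}$ which are not contained in $D_{2k-2}$, choose one of least dimension. Its singular locus lies in $D_{2k-2}$, and hence it is a stratum of rank $2k$.

A line bundle $P$ on a connected complex manifold, not necessarily compact, is called pseudoeffective if it has a singular Hermitian metric such that $|e|^2=e^{-\varphi}$ for every local holomorphic frame $e$, with $\varphi$ plurisubharmonic and locally integrable. The functions $\varphi$ are the weights of the metric. A line bundle with a nonzero section of some positive power is pseudoeffective, and so is a numerically trivial line bundle on a projective manifold. The canonical bundle of a projective manifold which is not uniruled is pseudoeffective~\cite{BDPP13}.

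If $B$ is a line bundle on a complex manifold $U$ with transition functions $g_{ij}$, then $c(B)\in H^1(U,\Omega^1_U)$ denotes the class of the cocycle $d\log g_{ij}$. On a projective manifold it is the first Chern class, up to a nonzero universal constant.

\section{Preliminary Results.}\label{sec-3}

The results of this section are standard. They are recorded in the form in which they will be used.

\subsection{The modular vector field.}

Let $\mu$ be a local holomorphic volume form on a Poisson manifold $X$. The formula
\[
Z_{\mu}(f)=\mathrm{div}_{\mu}\big(\sigma^{\sharp}(df)\big)
\]
defines a Poisson vector field, the modular vector field of Weinstein~\cite{We97}. Its role in the study of degeneracy loci goes back to~\cite{Po97},~\cite{GP13}.

\begin{lemma}\label{sec3-lemma-1}
Let $Y\subset X$ be an irreducible invariant subvariety and $U\subset Y_{\reg}$ an open set. Then $\sigma^{\sharp}$ maps $c(K_X|_U)$ to zero in $H^1(U,T_U)$.
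\end{lemma}

\begin{proof}
If $g$ is a unit, then $\mathrm{div}_{g\mu}(v)=\mathrm{div}_{\mu}(v)+v(g)/g$. Therefore
\begin{gather}\label{sec3-eq-1}
Z_{\mu}-Z_{g\mu}=\sigma^{\sharp}(d\log g).
\end{gather}
Choose local volume forms $\mu_i$ on $X$ and write $\mu_j=g_{ij}\mu_i$. The fields $Z_{\mu_i}$ are Poisson and hence tangent to $U$. By (\ref{sec3-eq-1}), the cocycle $\sigma^{\sharp}(d\log g_{ij})|_U$ is a coboundary in $T_U$.
\end{proof}

\subsection{Bott's vanishing theorem.}

\begin{lemma}[\cite{BB72}]\label{sec3-lemma-2}
Let $U$ be a complex manifold, $F\subset T_U$ a subbundle of corank $q$ and $V\subset U$ a projective submanifold of dimension $q+1$. Let $B$ be a line bundle such that $c(B)$ maps to zero in $H^1(U,F^{\ast})$. Then $B^{q+1}\cdot V=0$. If $F$ is involutive, then the hypothesis holds for $B=\det(T_U/F)$.
\end{lemma}

\begin{proof}
Let $Q=T_U/F$. The class $c(B)$ comes from $H^1(U,Q^{\ast})$. Hence $c(B)^{q+1}$ comes from $H^{q+1}(U,\wedge^{q+1}Q^{\ast})=0$, and the first statement follows by restriction to $V$. If $F$ is involutive, then the Lie bracket defines a holomorphic connection on $Q$ along $F$, and therefore one on $\det Q$. The obstruction to the existence of the latter is the image of $c(\det Q)$ in $H^1(U,F^{\ast})$.
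\end{proof}

\subsection{Linear sections.}

\begin{lemma}\label{sec3-lemma-3}
Let $Y\subset\mathbb{P}^N$ be an irreducible variety of dimension $d$ and let $1\leq r<d$. Let $U\subset Y_{\reg}$ be a Zariski open set such that $\dim(Y\setminus U)<r$. Let $\eta$ be a nonzero holomorphic $p$-form on $U$ with values in a line bundle, where $p\leq d-r$, and let $E\subset U$ be a set of measure zero. Then there is a linear subspace of codimension $r$ whose intersection $V$ with $Y$ has the following properties.
\begin{enumerate}
\item $V$ is smooth, connected, of dimension $d-r$ and contained in $U$.
\item The pullback of $\eta$ to $V$ is not zero, and $V\not\subset E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be the set of pairs $(x,s)$, where $x\in U$ and $s$ is an $r$-tuple of linear forms vanishing at $x$. It is a vector bundle over $U$ and hence a connected manifold. By Bertini's theorem, the pairs such that $s$ defines a linear subspace satisfying (1) form a nonempty Zariski open subset $I_0$.

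Let $I_1$ be the set of pairs such that $ds_x$ has rank $r$ on $T_xU$ and $\eta_x$ does not vanish on its kernel. The complement of $I_1$ has measure zero as soon as $I_1$ is not empty, since both conditions are given by the nonvanishing of holomorphic functions. A nonzero $p$-form on $T_xU$ is nonzero on some subspace of dimension $d-r\geq p$, and every such subspace is the kernel of some $ds_x$. Hence $I_1\not=\emptyset$.

The pairs with $x\in E$ have measure zero. Any pair in $I_0\cap I_1$ with $x\not\in E$ gives the required $V$.
\end{proof}

\section{Holomorphic forms and pseudoeffective line bundles.}\label{sec-4}

This section does not involve Poisson structures. Its purpose is to extend the injectivity of the hard Lefschetz map on holomorphic forms to forms with coefficients. The claim in the next proof is Demailly's~\cite{De02}. A proof of it is included for completeness.

\begin{proposition}\label{sec4-prop-1}
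Let $(V,\kappa)$ be a connected compact K\"ahler manifold of dimension $n$, $P$ a pseudoeffective line bundle on $V$ and $0\leq p<n$. Then the map
\[
H^0(V,\Omega^p_V\otimes P^{-1})\longrightarrow H^{n-p}(V,\Omega^n_V\otimes P^{-1}),\qquad \eta\mapsto[\eta\wedge\kappa^{n-p}],
\]
is injective.
\end{proposition}

\begin{proof}
Let $\eta\in H^0(V,\Omega^p_V\otimes P^{-1})$. In a local frame $e$ of $P$ with weight $\varphi$, write $\eta=\theta\otimes e^{-1}$. If $e$ is replaced by $ge$, then $\theta$ is replaced by $g\theta$ and $e^{\varphi}$ by $|g|^{-2}e^{\varphi}$. Hence
\[
T=i^{p^2}e^{\varphi}\,\theta\wedge\bar{\theta}\qquad\text{and}\qquad u=e^{\varphi}\,\bar{\theta}\otimes e
\]
are globally defined. The first is a $(p,p)$-form and the second a $(0,p)$-form with values in $P$. Both have bounded coefficients, because $\varphi$ is locally bounded above.

\textbf{Claim:} $\dbar u=0$ in the sense of currents.

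On a small coordinate ball, let $\varphi_{\varepsilon}$ be smooth plurisubharmonic functions which decrease to $\varphi$. Let
\[
T_{\varepsilon}=i^{p^2}e^{\varphi_{\varepsilon}}\theta\wedge\bar{\theta},\qquad \beta_{\varepsilon}=\partial\theta+\partial\varphi_{\varepsilon}\wedge\theta .
\]
Since $\theta$ is holomorphic, $\dbar(e^{\varphi_{\varepsilon}}\theta\wedge\bar{\theta})=(-1)^pe^{\varphi_{\varepsilon}}\theta\wedge\bar{\beta}_{\varepsilon}$ and $\partial\bar{\beta}_{\varepsilon}=\partial\dbar\varphi_{\varepsilon}\wedge\bar{\theta}$. Therefore
\[
i\partial\dbar T_{\varepsilon}=e^{\varphi_{\varepsilon}}\Big(i^{(p+1)^2}\beta_{\varepsilon}\wedge\bar{\beta}_{\varepsilon}+i\partial\dbar\varphi_{\varepsilon}\wedge i^{p^2}\theta\wedge\bar{\theta}\Big).
\]
After multiplication by $\kappa^{n-p-1}$, the second term is nonnegative, as one sees by diagonalizing $i\partial\dbar\varphi_{\varepsilon}$ with respect to $\kappa$. Hence there is a constant $a>0$, depending only on $n$ and $p$, such that
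\begin{gather}\label{sec4-eq-1}
i\partial\dbar T_{\varepsilon}\wedge\kappa^{n-p-1}\geq a\,e^{\varphi_{\varepsilon}}|\beta_{\varepsilon}|^2\,\kappa^n .
\end{gather}

By dominated convergence $T_{\varepsilon}\rightarrow T$ in $L^1_{\mathrm{loc}}$. It follows from (\ref{sec4-eq-1}) that the distribution $\nu=i\partial\dbar T\wedge\kappa^{n-p-1}$ is a positive measure on $V$. Its total mass is zero, because $V$ is compact and $\kappa$ is closed. Hence $\nu=0$.

Now integrate (\ref{sec4-eq-1}) against a nonnegative test function $\chi$ supported in the ball. The left hand side tends to $\nu(\chi)=0$, and therefore
\[
\int\chi\, e^{\varphi_{\varepsilon}}|\beta_{\varepsilon}|^2\,\kappa^n\longrightarrow 0 .
\]
The functions $e^{\varphi_{\varepsilon}}$ are uniformly bounded on the support of $\chi$. Hence $\partial(e^{\varphi_{\varepsilon}}\theta)=e^{\varphi_{\varepsilon}}\beta_{\varepsilon}$ tends to zero in $L^2_{\mathrm{loc}}$. In the limit $\partial(e^{\varphi}\theta)=0$, and the claim follows by conjugation.

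Suppose now that $\eta\wedge\kappa^{n-p}=\dbar\gamma$, where $\gamma$ is a smooth form with values in $P^{-1}$. By the claim,
\[
\int_V\eta\wedge\kappa^{n-p}\wedge u=\int_V\dbar\gamma\wedge u=0 .
\]
Up to a nonzero constant, the first integrand is $e^{\varphi}|\theta|^2\kappa^n$. Since $e^{\varphi}>0$ almost everywhere, $\eta=0$.
\end{proof}

\section{Invariant subvarieties of Poisson Fano manifolds.}\label{sec-5}

The results stated in the introduction are consequences of the next theorem.

\begin{theorem}\label{sec5-th-1}
Let $(X,\sigma)$ be a Poisson Fano manifold, embedded in $\mathbb{P}^N$. Let $Y\subset X$ be an irreducible invariant subvariety of dimension $d$ and of rank at least $2k>0$. Let $U\subset Y_{\reg}$ be a Zariski open set such that
\[
\dim(Y\setminus U)\leq 2k-2 .
\]
\begin{enumerate}
\item Let $P$ be a pseudoeffective line bundle on $U$ and $\Theta\in H^0(U,\Omega^j_U\otimes P^{-1})$. Then $\Lambda^k\Theta=0$.
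\item Suppose that $\sigma$ has rank exactly $2k$ at every point of $U$. Then there is a linear subspace of codimension $2k-1$ which meets $Y$ in a connected manifold $V\subset U$ of dimension $d-2k+1$, such that the classes of $K_U|_V$ and $K_X|_V$ in $H^2(V,\mathbb{Q})$ are linearly independent.
\end{enumerate}
\end{theorem}

The Poisson structure enters the proof mainly through the following lemma, whose proof is postponed to Section~\ref{sec-6}. In what follows $c=c(K_X^{-1}|_U)\in H^1(U,\Omega^1_U)$.

\begin{lemma}\label{sec5-lemma-1}
Let $P$ be any line bundle on $U$ and $\Theta\in H^0(U,\Omega^j_U\otimes P^{-1})$, where $2k\leq j\leq d$. Then
\[
c^{\,d-j+1}\wedge\Lambda^k\Theta=0\quad\text{in}\quad H^{d-j+1}(U,\Omega^{d-2k+1}_U\otimes P^{-1}).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{sec5-th-1}]
Let $n=d-2k+1$. Since $d\geq 2k$, $n\geq 1$.

\textbf{Claim:} Let $P$ and $\Theta$ be as in Lemma~\ref{sec5-lemma-1}, and let $V\subset U$ be a connected projective submanifold of dimension $n$ such that $P|_V$ is pseudoeffective. Then the pullback $\eta$ of $\Lambda^k\Theta$ to $V$ is zero.

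The degree of $\eta$ is $p=j-2k$. Then $0\leq p<n$ and $n-p=d-j+1$. Since $-K_X$ is ample, the restriction of $c$ to $V$ is a nonzero multiple of the class of a K\"ahler form $\kappa$. Restricting the identity of Lemma~\ref{sec5-lemma-1} to $V$ gives
\[
[\eta\wedge\kappa^{n-p}]=0\quad\text{in}\quad H^{n-p}(V,\Omega^n_V\otimes P^{-1}|_V).
\]
The claim now follows from Proposition~\ref{sec4-prop-1}.

We next prove (1). Suppose that $\Lambda^k\Theta\not=0$. Then $2k\leq j\leq d$. Let $E\subset U$ be the set where the weights of $P$ are equal to $-\infty$. It has measure zero. Lemma~\ref{sec3-lemma-3} with $r=2k-1$ gives a connected projective manifold $V\subset U$ of dimension $n$, not contained in $E$, on which $\Lambda^k\Theta$ does not pull back to zero. Since $V$ is connected and $V\not\subset E$, the weights restrict to locally integrable plurisubharmonic functions on $V$. Hence $P|_V$ is pseudoeffective, which contradicts the claim.

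It remains to prove (2). Let $\Theta_0$ be the tautological section of $\Omega^d_U\otimes K_U^{-1}$. Contraction with a volume form is injective on multivectors and $\sigma^k\not=0$. Hence $\Lambda^k\Theta_0\not=0$. By Lemma~\ref{sec3-lemma-3} there is a linear section $V\subset U$ of dimension $n$ on which $\Lambda^k\Theta_0$ does not pull back to zero. By the claim, $K_U|_V$ is not pseudoeffective. In particular it is not numerically trivial.

The image $F$ of $\sigma^{\sharp}$ is an involutive subbundle of $T_U$ of corank $n-1$, and $\sigma^k$ trivializes $\det F$. Hence $\det(T_U/F)\cong K_U^{-1}$, and Lemma~\ref{sec3-lemma-2} gives
\[
K_U^n\cdot V=0 .
\]
Suppose that the classes of $K_U|_V$ and $K_X|_V$ are linearly dependent. Since $K_X^n\cdot V\not=0$, there is a rational number $t$ such that $K_U|_V\equiv tK_X|_V$. Then $t^n(K_X^n\cdot V)=0$ and hence $t=0$. Therefore $K_U|_V$ is numerically trivial, a contradiction.
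\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-A}]
Suppose that $\dim\Sing(Y)\leq 2k-2$. Apply Theorem~\ref{sec5-th-1}.1 with $U=Y_{\reg}$, $P=K_U$ and $\Theta=\Theta_0$. It gives $\Lambda^k\Theta_0=0$ and hence $\sigma^k=0$ on $Y$, which is impossible since $Y$ has rank $2k$.

If $Y$ is not uniruled, take a resolution which is an isomorphism over $Y_{\reg}$. Its canonical bundle is pseudoeffective, and therefore so is that of $Y_{\reg}$.
\end{proof}

The last case of Theorem~\ref{th-B} is treated separately. It is proved in Section~\ref{sec-7}, by using only the first case.

\begin{proposition}\label{sec5-prop-1}
Let $Y$ be a stratum of rank $2k>0$ such that $\dim Y\leq 2k+1$. Then $\dim(Y\cap D_{2k-2})\geq 2k-1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th-B}]
Suppose that $\dim(Y\cap D_{2k-2})\leq 2k-2$. Then both parts of Theorem~\ref{sec5-th-1} apply with $U=Y^{\circ}$. We obtain a contradiction in each case.

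\textbf{Case 1.} Theorem~\ref{sec5-th-1}.1 with $P=K_U$ and $\Theta=\Theta_0$ gives $\sigma^k=0$ on $U$, which is impossible.

\textbf{Case 2.} Let $f\colon Y\dashrightarrow R$ be the given map. We may assume that $R$ is smooth and projective. Then $K_R$ is pseudoeffective. Let $j=\dim R$. The map $f$ is a morphism on an open set $U^{\prime}\subset U$ whose complement has codimension at least two. The algebraic line bundle $f^{\ast}K_R$ on $U^{\prime}$ extends to a line bundle $P$ on $U$. Since $f$ is dominant, the weights of $K_R$ pull back to locally integrable plurisubharmonic weights on $U^{\prime}$. Plurisubharmonic functions extend across analytic sets of codimension at least two, and hence $P$ is pseudoeffective. The natural map $f^{\ast}K_R\rightarrow\Omega^j_{U^{\prime}}$ extends to a section $\Theta\in H^0(U,\Omega^j_U\otimes P^{-1})$.

Let $x$ be a general point and $\mu$ a nonzero element of the fiber of $K_R$ at $f(x)$. Then, up to sign, $\Lambda^k(f^{\ast}\mu)$ is the pullback by $df_x$ of the contraction of $\mu$ with $df_x(\sigma_x^k)$. By assumption $df_x(\sigma_x^k)\not=0$, and $df_x$ is surjective. Therefore $\Lambda^k\Theta\not=0$, which contradicts Theorem~\ref{sec5-th-1}.1.

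\textbf{Case 3.} A linear relation in $H^2(U,\mathbb{Q})$ restricts to one in $H^2(V,\mathbb{Q})$. This contradicts Theorem~\ref{sec5-th-1}.2.

\textbf{Case 4.} Barth's theorem~\cite{Ba70} states that if $V\subset\mathbb{P}^M$ is a connected projective manifold of dimension $n$, then $H^i(\mathbb{P}^M,\mathbb{Q})\rightarrow H^i(V,\mathbb{Q})$ is an isomorphism for $i\leq 2n-M$. The manifold $V$ of Theorem~\ref{sec5-th-1}.2 has dimension $n=\dim Y-2k+1$ and lies in a linear space of dimension $M=N-2k+1$. By assumption,
\[
2n-M=2\dim Y-N-2k+1\geq 2 .
\]
Hence $H^2(V,\mathbb{Q})$ is one dimensional, which contradicts Theorem~\ref{sec5-th-1}.2.

\textbf{Case 5.} This is Proposition~\ref{sec5-prop-1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-C}]
Let $k\geq 1$ be the largest integer such that $2k-2<\dim X$ and $\dim D_{2k-2}\leq 2k-2$. If $2k<\dim X$, then $\dim D_{2k}\geq 2k+1$ by the choice of $k$. Otherwise $D_{2k}=X$. In both cases $D_{2k}\not=D_{2k-2}$, and hence $\sigma$ takes the rank $2k$.

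No stratum $Y$ of rank $2k$ satisfies the conclusion of Theorem~\ref{th-B}. Therefore all five conditions of that theorem fail for $Y$. This gives (2), (3) and the second half of (1). Finally, if $Y$ was not uniruled, then $K_{Y^{\circ}}$ would be pseudoeffective, as in the proof of Theorem~\ref{th-A}.
\end{proof}

\section{Proof of Lemma~\ref{sec5-lemma-1}}\label{sec-6}

Normalize the sign of $\Lambda$ so that
\[
\Lambda(\alpha\wedge\beta)=\alpha\wedge\Lambda\beta+\iota_{\sigma^{\sharp}\alpha}\beta ,
\]
for every $1$-form $\alpha$ and every form $\beta$. The operator $\Lambda$ commutes with contraction by vector fields. Hence by induction on $k$,
\[
\Lambda^k(\alpha\wedge\beta)=\alpha\wedge\Lambda^k\beta+k\,\Lambda^{k-1}\iota_{\sigma^{\sharp}\alpha}\beta .
\]

Let $m=d-j+1$ and let $\alpha_1,\ldots,\alpha_m$ be local holomorphic $1$-forms on $U$. The form $\alpha_1\wedge\cdots\wedge\alpha_m\wedge\Theta$ has degree $d+1$ and is therefore zero. Apply $\Lambda^k$ to it and use the previous formula $m$ times. This gives
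\begin{multline*}
\alpha_1\wedge\cdots\wedge\alpha_m\wedge\Lambda^k\Theta=\\
-k\sum_{s=1}^{m}\alpha_1\wedge\cdots\wedge\alpha_{s-1}\wedge\Lambda^{k-1}\iota_{\sigma^{\sharp}\alpha_s}(\alpha_{s+1}\wedge\cdots\wedge\alpha_m\wedge\Theta).
\end{multline*}

Both sides are $\mathcal{O}_U$-linear in each $\alpha_s$. Hence this is an identity between maps of vector bundles
\[
(\Omega^1_U)^{\otimes m}\longrightarrow\Omega^{d-2k+1}_U\otimes P^{-1}.
\]
The $s$-th summand on the right factors through the map
\[
1\otimes\cdots\otimes\sigma^{\sharp}\otimes\cdots\otimes 1\colon(\Omega^1_U)^{\otimes m}\longrightarrow(\Omega^1_U)^{\otimes(s-1)}\otimes T_U\otimes(\Omega^1_U)^{\otimes(m-s)} .
\]

Now pass to cohomology and evaluate on the $m$-fold cup product
\[
c\cup\cdots\cup c\in H^m\big(U,(\Omega^1_U)^{\otimes m}\big).
\]
The left hand side gives $c^m\wedge\Lambda^k\Theta$. The $s$-th summand gives the image of a cup product whose $s$-th factor is $\sigma^{\sharp}(c)\in H^1(U,T_U)$. This factor is zero by Lemma~\ref{sec3-lemma-1}. Therefore $c^m\wedge\Lambda^k\Theta=0$. \qed

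\section{Proof of Proposition~\ref{sec5-prop-1}}\label{sec-7}

Suppose that $\dim Y=2k$. Then $\sigma^k$ trivializes $K_{Y^{\circ}}^{-1}$, and the first case of Theorem~\ref{th-B} applies.

Suppose that $\dim Y=2k+1$. As in~\cite{GP13},~\cite{DPPT26}, we use the modular residue. On $Y^{\circ}$ the rank of $\sigma$ is $2k$, and hence $\sigma^{\sharp}(\alpha)\wedge\sigma^k=0$ for every $1$-form $\alpha$. Then by (\ref{sec3-eq-1}), the local sections
\[
\rho=Z_{\mu}\wedge\sigma^k
\]
do not depend on $\mu$ and define an algebraic section of $K_{Y^{\circ}}^{-1}$. The flow of a Poisson vector field carries $Z_{\mu}$ to the modular vector field of another volume form. Hence it preserves $\rho$. There are three possibilities.

\textbf{Case 1.} $\rho$ vanishes nowhere. Then $K_{Y^{\circ}}$ is trivial, and again the first case of Theorem~\ref{th-B} applies.

\textbf{Case 2.} $\rho$ is identically zero. Then the fields $Z_{\mu}|_{Y^{\circ}}$ are sections of the image $F$ of $\sigma^{\sharp}$, which has corank one in $T_{Y^{\circ}}$. Since $\sigma^{\sharp}$ induces an isomorphism $F^{\ast}\rightarrow F$, equation (\ref{sec3-eq-1}) shows that $c(K_X|_{Y^{\circ}})$ maps to zero in $H^1(Y^{\circ},F^{\ast})$. Suppose that $\dim(Y\cap D_{2k-2})\leq 2k-2$. Then $2k-1$ general hyperplanes cut out a smooth projective surface $V\subset Y^{\circ}$, and $K_X^2\cdot V=0$ by Lemma~\ref{sec3-lemma-2}. This is impossible because $-K_X$ is ample.

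\textbf{Case 3.} The zero set of $\rho$ is a nonempty divisor. Let $Y^{\prime}$ be the closure of one of its components. It is invariant, of dimension $2k$ and of rank $2k$. Its singular locus is invariant and has dimension less than $2k$. Hence it lies in $D_{2k-2}$, and therefore $Y^{\prime}$ is a stratum. By the case of dimension $2k$,
\[
\dim(Y\cap D_{2k-2})\geq\dim(Y^{\prime}\cap D_{2k-2})\geq 2k-1 .
\]
The proposition is proved. \qed

\end{document}
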